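# Existence of itinerant chimeras in large adaptive networks of pulse-coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** An itinerant chimera is a partially synchronized state whose coherent core keeps changing its members. Such states have so far been known only from simulations. We prove that they exist in the adaptive network of identical pulse-coupled oscillators in which they were discovered. For every adaptation rate and every core fraction, we construct a phase response curve and a plasticity rule that do not depend on the network size. Every sufficiently large network then has an open set of initial conditions on which the chimera lasts forever and each oscillator enters and leaves the core infinitely often. The lifetime in the core is independent of the network size, the memory of the core composition is lost to any prescribed accuracy, and the switching is extensively chaotic.

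## I. INTRODUCTION

A network of identical oscillators can divide itself into a synchronized part and a desynchronized part. These chimera states [1,2] are sensitive to the size of the network. In the classical ring they eventually collapse [3], and the random motion of their core slows down as the ring grows [4].

Kasatkin, Klinshov and Nekorkin [5] found a different behavior in an adaptive network of pulse-coupled oscillators. The oscillators move irregularly in and out of the core, and its composition is forgotten in a finite time. They named this state an itinerant chimera. Their simulations suggest that the mean lifetime in the core saturates as the number of oscillators $N$ increases. Simulations cannot, however, exclude a late collapse or a slow divergence of the lifetime with $N$.

In the present paper we prove that itinerant chimeras exist for all time and for all large $N$. We keep the equations of Ref. [5] and allow any adaptation rate. The two functions entering these equations are specially constructed and piecewise linear, so our theorem does not cover the sinusoidal functions simulated there.

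Related regimes have been reported in several numerical studies. Itinerant chimeras occur in forced adaptive networks with continuous coupling [6]. The coherent group also changes in small networks of rotators and pendula [7,8], and noise can exchange the roles of two populations [9]. The adaptive chimeras of Ref. [10] keep their core along each solution branch. Analytical constructions exist for weak chimeras [11,12], for heteroclinic switching between prescribed populations [13], and for coupled maps in the thermodynamic limit [14]. In these constructions the populations are fixed. We know of no earlier proof of a core that is continually renewed, oscillator by oscillator, in arbitrarily large networks. From Refs. [12,15] we borrow the idea of designing interactions on small, disjoint sets of phase differences.

## II. MODEL

We measure phase in cycles and time in natural periods. The network of Ref. [5] then reads

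$$\frac{d\varphi_j}{dt}=1+\frac1N\sum_{k\ne j}\kappa_{jk}\Gamma(\varphi_j)\sum_{t_k}\delta(t-t_k),\tag{1}$$

$$\frac{d\kappa_{jk}}{dt}=\varepsilon\Big(-\kappa_{jk}+\Pi(\varphi_j)\sum_{t_k}\delta(t-t_k)\Big).\tag{2}$$

Here $t_k$ runs over the spike times of oscillator $k$, $\Gamma$ is the phase response curve, and $\Pi$ is the plasticity rule. A pulse from $k$ adds $\kappa_{jk}\Gamma(\varphi_j)/N$ to $\varphi_j$ and $\varepsilon\Pi(\varphi_j)$ to $\kappa_{jk}$, both evaluated just before the pulse.

An oscillator whose phase reaches or exceeds 1 is reset to 0 and fires at once. A pulse may therefore make its receiver fire at the same instant, which is called absorption [16]. Simultaneous pulses are processed one at a time. Their order will not matter for the solutions considered below.

As in Ref. [5], synchrony is measured by

$$R_{jk}(t)=\frac1\Delta\left|\int_t^{t+\Delta}e^{2\pi i(\varphi_j-\varphi_k)}\,dt'\right|.\tag{3}$$

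For $N\to\infty$ one cannot require an incoherent oscillator to have no synchronized partner at all. If the firing rates are bounded, the functions $e^{2\pi i\varphi_j}$ have uniformly bounded variation on $[t,t+\Delta]$. They then form a totally bounded set in $L^2$, so all but boundedly many oscillators have a partner with $R_{jk}$ close to 1. We therefore call an oscillator incoherent if it is synchronized with only a small fraction of the network.

In our solutions time is divided into *rounds*. Let $u_j(n)=1$ if oscillator $j$ is in the core in round $n$, and $u_j(n)=0$ otherwise. The core size is $M=\sum_ju_j$, and the autocorrelation of its composition is

$$A(k)=\frac1{\langle M\rangle}\Big\langle\sum_j u_j(n)u_j(n+k)\Big\rangle .\tag{4}$$

The brackets denote the average over $n$. Bounds on such averages are meant for every limit point of the finite-time averages. The mean lifetime in the core is $\langle M\rangle$ divided by the mean number of exits per round.

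## III. RESULTS

**Theorem.** *Let $\varepsilon>0$, $0<p<1$ and $\eta>0$. There are piecewise linear functions $\Gamma,\Pi$ and positive constants $\Delta,T,V,L,c,N_0$, all independent of $N$, with the following property. For each $N\ge N_0$ there is a nonempty open set $U_N$ of initial phases and weights whose solutions consist of infinitely many rounds. All rounds after the initial one have length between $T$ and $(1+\eta)T$. In round $n$ oscillator $j$ has a label $\sigma_j(n)\in\{0,\dots,V\}$, and the label 0 defines the core.*

*(a) The core phases differ by at most $\eta$. For all $t$ outside a fraction $\eta$ of each round, $R_{jk}(t)\ge1-\eta$ if $\sigma_j=\sigma_k$, and $R_{jk}(t)\le\eta$ otherwise.*

*(b) In any $2L$ consecutive rounds, every oscillator is at least once inside the core and at least once outside it.*

*(c) Let $N_s(n)$ be the number of oscillators with label $s$. Put $p_0=p$ and $p_s=(1-p)/V\le\eta$ for $s\ge1$. For almost every initial condition in $U_N$,*
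$$\Big\langle\sum_s|N_s/N-p_s|\Big\rangle\le\eta .$$

*(d) For almost every initial condition in $U_N$, $|A(k)-p|\le\eta$ for all $k\ge1$, and the mean lifetime in the core is within $\eta$ of $1/(1-p)$ rounds.*

*(e) The initial conditions in $U_N$ that share any given history of the core over $n$ rounds have volume at most $C_Ne^{-cnN}$.*

In particular, the adaptation rate of Ref. [5] and its observed core fraction $p\approx0.72$ are admissible.

The mechanism is as follows. A small part of the core moves all the other oscillators along prescribed paths. Each of those oscillators stores a real number in its incoming weights. This number is repeatedly read, stretched by a sawtooth map and stored again, and it decides whether the oscillator stays in the core or drifts. Two parts of the network take turns in the controlling role, so no oscillator is a permanent pacemaker.

The constants are chosen in the order $V,m,L,\gamma,h,\Lambda,a,N_0$. Take integers $V\ge(1-p)/\eta$ and $m\ge2/\eta$. The large integer $L$ and the small number $\gamma$ are specified in Sec. III E. Take $h$ small, with $1/(20h)$ an integer, and put

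$$\rho=h^4,\quad w=h^9,\quad \alpha=h^{10},\quad \tau=\lceil h^{-1/2}\rceil,\quad T=\lceil 4mV/h\rceil,\quad \Delta=T/m .$$

Finally, $\Lambda$ is large and $a$ is small. The constants $C$, and those in $O(\cdot)$, may depend on $\varepsilon,V,m,L$, but not on $h,\Lambda,a,N$.

### A. The planned motion

The *offset* $x_j=\varphi_j-t \pmod 1$ changes only at pulses. A pulse from $k$ finds $j$ at the phase $x_j-x_k$.

Divide the oscillators into $L$ *classes* whose sizes differ by at most one. A *group* is a class, or one of $V+1$ parts into which a class is temporarily split. The spikes of a group in one cycle form a *volley*. We first plan the offset of every group and then choose $\Gamma$ and $\Pi$ to enforce this plan. Periods are the time intervals $[\ell-\frac12,\ell+\frac12)$, $\ell\in\mathbb Z$.

*Kicks.* We shall have $\Gamma=1$ on the *active zones* $[5h,15h]+20h\mathbb Z$. Suppose that a group must make a jump, which we call a kick. Suppose also that its offset stays in an interval $[b,b+h]$ from the preceding period to the following one, and that the kick takes place within one half of this interval.

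For the lower half, use a class, called the *driver*, whose offsets at three consecutive volleys are $y,\ y+h,\ y$. The first and third volleys find the group at phases in $[b-y,\,b-y+h]$. During the second volley its phase moves within $[b-y-h,\,b-y-h/2]$.

Choose $y$ so that $b-y-h/4$ is within $h/20$ of the right end of an active zone. Then the kick lies inside that zone and the other two phases lie outside all active zones, with margin $h/5$. For the upper half, use the offsets $y,\ y-h,\ y$ and a left end. The first volley will load the weights, the second will deliver the kick, and the third will erase the weights.

*Crews.* A crew consists of 1200 driver classes and two further classes, the *master* and the *keeper*. The drivers form three teams $i=1,2,3$. For each $q=1,\dots,200$, team $i$ has two classes whose offsets at successive volleys alternate, in opposite senses, between

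$$(200-50i+q/10)h\pm h/2 .$$

These positions cover a length $20h$ with spacing $h/10$. Hence each team contains a driver for any kick of the kind just described.

The teams fire in turn. Between two of its own volleys, a driver receives one kick of size $h/2$ from each of the other two teams, and this sustains its alternation. Any other group can be moved by up to $h/4$ per period, using one kick from team 1.

There are two disjoint crews, on duty in alternate rounds. All classes outside the crew on duty are *clients*. Clients, masters and keepers rest at offset 0 unless stated otherwise.

*Mergers.* A merger of some groups, the *followers*, with a master takes four periods.

1. The followers are kicked to positions slightly behind the master, specified below, and fire there.
2. They are absorbed by the next volley of the master and acquire its offset.
3. They are kicked away from the master. All groups of one class go to one position, using one driver.
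4. They rest.

The followers receive no other kicks in these periods. The master receives none in these or the adjacent periods.

*Rounds.* A round has six stages, separated by a few periods of rest for the clients.

1. The drivers of the previous crew are brought to offset 0.
2. The keeper on duty undergoes a merger with its master.
3. In some period $\ell$ the clients are kicked to $h/10$. In period $\ell+1$ the keeper is kicked to $h/4$. In period $\ell+2$ every client class splits into groups indexed by a *symbol* $s\in\{0,\dots,V\}$, and each group is kicked to 0. The keeper then returns to 0. Which oscillator gets which symbol is left to the dynamics.
4. After a pause of $\tau$ periods, each client group with label $\sigma$ advances by $m\sigma/T$ per period for $T$ periods. It thus returns to offset 0 modulo 1.
5. All client groups except those of the off-duty keeper undergo a merger with the master on duty. The groups of the off-duty keeper then undergo a merger with their own master. A pause of $\tau$ periods follows.
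6. The off-duty drivers are led to their positions and begin to alternate. They take over all kicks, and the old drivers stop after completing their last erasures.

The keeper's volleys in periods $\ell$ and $\ell+1$ of stage 3 are the *reading* and *writing* volleys. They find the clients at phases near $h/10$ and $-3h/20$, and no client fires between them.

The crew on duty has label 0. For a client the label equals the symbol, with two exceptions. Number the classes by $g=1,\dots,L$. In rounds $n\equiv2g,\,2g+1\pmod{2L}$, the symbol 0 in class $g$ gives label 1. In rounds $n\equiv2g+2$, every symbol in class $g$ gives label 0.

We give all rounds the same even number $T+O(\tau)$ of periods. The plan repeats after $2L$ rounds.

*Separation of the phase differences.* Call the time that a group spends between two consecutive changes of position a *sojourn*. One cycle of the plan contains $O(1/h)$ sojourns.

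Perturb their offsets by independent variables uniform in $(-h/100,h/100)$. A follower waiting for absorption is instead placed behind its master, at an independent distance uniform in $(\rho/4,\rho/2)$. An absorbed follower shares the master's sojourn. We require two properties.

* The difference between the offsets of two sojourns is at least $2\rho$ away from 0 and from the ends of the active zones. The exceptions are pairs formed from one master sojourn and its followers.
* The differences for distinct ordered pairs of sojourns are at least $3w$ away from each other and from 0.

Each condition concerns a nonzero linear form in the independent variables. By the union bound, the probability of any failure is

$$O(h^{-2}\rho/h)+O(h^{-4}w/\rho)=O(h).$$

We fix a perturbation with both properties. It preserves positive margins for all kicks.

### B. The functions $\Gamma$ and $\Pi$

A *window* is an interval of half-width $w$ around the planned phase at which a volley finds a group. Windows of different pairs of sojourns are disjoint.

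Put $\Gamma=1$ on the active zones and on $(-\rho,0)$. Put $\Pi=Ke^{\varepsilon}/\varepsilon$ on $(-\rho,\rho)$, where $K=2L\rho$.

For a kick of signed size $\nu$, let $t_-$ and $t_+$ be the planned intervals between the driver's three volleys. On the windows of the first and third volleys put, respectively,

$$\Pi=\frac{L\nu}{\varepsilon}e^{\varepsilon t_-},\qquad \Pi=-\frac{L\nu}{\varepsilon}e^{-\varepsilon t_+}.\tag{5}$$

If one window serves two kicks, the values are added.

Next define a sawtooth map $F$. Let $I_s=[2s,2s+1]$. Cut the $\gamma$-neighborhood of each $I_s$ into pieces of length $1/\Lambda$, the last possibly shorter. Map each piece with slope $\Lambda$ into one of the intervals $I_{s'}$, using at most $(1+3\gamma)\Lambda p_{s'}$ of these pieces for each $s'$. This is possible for large $\Lambda$.

On a writing window with center $\theta$, and on a reading window, put respectively

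$$\Pi(\theta+\alpha\xi)=aF(\xi),\qquad \Gamma=\frac{\alpha L}{\varepsilon a}e^{\varepsilon t_*}.\tag{6}$$

Here $t_*$ is the planned time since the same keeper's writing volley two rounds earlier. We call $z=F(\xi)$ the *stored value* of the client. As we show below, reading displaces the client by about $\alpha z$.

The loading volley for the splitting kick arrives between reading and writing. In its window, with center $\theta'$, use the value (5) belonging to symbol $s$ on the part where $(\varphi-\theta')/\alpha$ is within $\gamma$ of $I_s$. An oscillator therefore receives the symbol $s$ when its stored value lies in $I_s$.

Everywhere else $\Gamma$ and $\Pi$ vanish. Each window that we have used is met by exactly one planned volley per cycle. Indeed, a sojourn of an alternating driver contains at most one volley, and the two sojourns involved in a reading or a writing overlap at one keeper volley only. No such window involves a master while it holds absorbed followers.

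*Initial conditions.* Take the planned state just before stage 2 of round 0, with all earlier symbols equal to 0 and with the weights that the planned pulses would have produced. Set the weights from the two keepers to their clients so that they store arbitrary values in $(0,1)$, to be read in rounds 0 and 1. There are $d$ such values, with $N\le d\le2N$ for large $L$.

Finally, perturb all phases and weights by less than a sufficiently small number $\mu_N>0$. The resulting set is $U_N$. A *fiber* of $U_N$ is obtained by fixing the perturbation and varying the $d$ stored values.

### C. The network follows the plan

Put $\vartheta=1/N+a+e^{-\varepsilon\tau}$ and $\mu=C_0\vartheta/h$, with a sufficiently large constant $C_0$. Our order of choices allows us to assume $\mu\le h^{11}$.

**Lemma 1.** *Every solution starting in $U_N$ follows the plan for all time. Up to a common shift, which changes by $O(\mu)$ per round, each offset is within $\mu$ of its planned value. The only exception is an additional displacement of at most $(2V+2)\alpha$, which a client carries from the reading volley until its next merger. Reading displaces a client with stored value $z$ by $\alpha(z+O(\mu))$. At every writing volley all members of the keeper fire simultaneously.*

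*Proof.* We use induction over the spikes. While the stated bounds hold, all errors are much smaller than $w$. Every pulse then lands in its intended zone or window, and it remains to recover the bounds.

*Pulses within a group.* The weights inside a class receive only the positive increments from $(-\rho,\rho)$. Inside a class that has fired as a whole in the previous period, they lie between $K/2$ and $CK$.

Pulses from its own group advance an oscillator until it fires, and have no effect afterwards. It fires no earlier than the first member and no later than it would have done alone. These pulses therefore never enlarge the range of offsets in a group.

*Mergers.* In the first period the weights between the different participating groups are negligible. They are increased so that, in the second period, the weights from the master to the followers are $K(1+o(1))$.

The offsets in the master have spread $O(\mu)$. Let $t_f$ be its last firing instant in the second period, and suppose that $n'$ of its members fire before $t_f$. Each of them advances the last member by at least $K/(2N)$, so $n'K/N=O(\mu)$.

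These early pulses thus advance the followers by only $O(\mu)$, whereas the followers lag by at least $\rho/5$. The complete volley supplies $K(1+o(1))/L\approx2\rho$, which exceeds the lag. Hence every follower fires exactly at $t_f$.

*Errors of the kicks.* Let $r$ be the largest error so far in an interspike interval of a member of an active driver. By (2) and (5), the loaded weight at the second volley is $L\nu(1+O(r))$. Since $\nu=O(h)$ and the driver has $N/L+O(1)$ members, the kick has error $O(hr+1/N)$.

The third volley cancels the loaded weight up to $O(hr)$. These remainders arise at most once per period on each connection and decay at rate $\varepsilon$. Their sum is therefore also $O(hr)$.

Three other kinds of weights could disturb the plan.

* Weights written in $(-\rho,\rho)$ remain between groups that have since separated. Both groups stay within $h$ of offset 0 for at least $\tau$ periods, so these weights meet $\Gamma=0$ until they are $O(e^{-\varepsilon\tau})$.
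* Weights written by a keeper are $O(a)$.
* The initial perturbation is $O(1/N)$.

Thus, apart from readings, mergers and pulses within a group, the error of any offset changes by $O(hr+\vartheta)$ per period.

A class leaves a merger with zero spread. Until its next reading, all its members receive identical weight increments from other classes. The differences between their effective weights start at $O(hr+\vartheta)$ and decay at rate $\varepsilon$. Summing over time, the spread of the class remains $O(hr+\vartheta)$.

This applies to all active drivers and masters, and it also bounds the effect of their internal pulses. Consequently $r\le C(hr+\vartheta)$, which gives $r=O(\vartheta)$ for small $h$.

Every class is a follower at least once in two rounds. The merger removes its displacement and replaces its error by that of the master. Each master in turn inherits its error from the preceding one. Since a round has $O(1/h)$ periods, all errors relative to the master on duty are $O(\vartheta/h)$, as required.

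*Reading.* A keeper is never a driver and never takes part in a merger with one of its clients. Apart from their initial values, its weights to the clients therefore come only from writings. The last writing contributes $\varepsilon az\,e^{-\varepsilon t_*}(1+O(\mu))$, and all earlier ones together contribute $O(ae^{-\varepsilon t_*}e^{-\varepsilon T})$.

For small $\mu_N$, Eq. (6) now gives the displacement $\alpha(z+O(\mu))$. At the following loading and writing volleys, the rescaled phase is $z+O(\mu/\alpha)=z+O(h)$. This is within $\gamma$ of the interval $I_s$ containing $z$.

*Writing.* The keeper fires simultaneously when it is absorbed in stage 2. From then until the writing, all clients and the master are within $h$ of it, and their pulses meet $\Gamma=0$. Only the drivers of its own crew act on it.

Their weights to the keeper have been written only while the keeper was unsplit. They are therefore the same for all its members, up to the initial perturbation. Before each volley the spread of the keeper is thus $O(\mu_N)<K/(2N)$, and its first spike absorbs all other members. ∎

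Parts (a) and (b) of the theorem follow. The oscillators with label 0 stay within $O(h)$ of each other. While the groups advance in stage 4,

$$\varphi_j-\varphi_k=(\sigma_j-\sigma_k)(t-t_0)/\Delta+O(h)\pmod 1,$$

where $t_0$ is the start of the advance. If $[t,t+\Delta]$ lies in this part of the round, then $R_{jk}=1-O(h)$ for equal labels and $R_{jk}=O(h)$ for different labels. Such $t$ fill a fraction $1-1/m-O(\sqrt h)$ of the round.

Part (b) follows from the two exceptions in the labeling rule, because each class is a client in at least one of any two consecutive rounds.

### D. Expansion of the stored values

Since the keeper fires at a single instant, each client writes the same value of $F$ on all its connections from the keeper. The discontinuities of $F$ are therefore not averaged out as $N$ grows. This allows a cone estimate of the kind used for piecewise expanding maps.

**Lemma 2.** *Suppose that two solutions from one fiber use the same pieces of $F$, for every client, in rounds $0,\dots,2n-1$. Then their initial stored values differ by at most*
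$$(2V+1)\sqrt\Lambda\,\big[(1-3\gamma)^2\Lambda\big]^{-n}.$$

*Proof.* Let $D_i$ be the largest difference between the values read in round $i$, and let $D_i^*=\max_{l\le i}D_l$. Let $E_i$ be the largest difference between corresponding spike times up to the writing volley of round $i$. Set $E_{-1}=D^*_{-1}=0$. We claim that

$$E_i\le G\,(E_{i-1}+D^*_{i-1}+aD^*_{i+1}),\tag{7}$$

$$D_{i+2}\ge\Lambda\,(D_i-\gamma D_i^*-GE_i-GaD^*_{i+1}),\tag{8}$$

where $G\ge1$ may depend on $h$, but not on $N,\Lambda,a$.

The two solutions have the same groups. Corresponding pulses meet the same values of $\Gamma$ and, outside the writing windows, the same values of $\Pi$.

By (2), each weight is a sum of exponentially decaying terms. In the maximum norm it is Lipschitz in the spike times, and Lipschitz with constant $O(a)$ in the stored values. The factor $1/a$ in (6) cancels this $a$ only at a reading. The phase shift caused by a volley is a normalized sum of such weights. This bounds the difference between the times $t_j^0$ and $\tilde t_j^0$ at which $j$ would fire, in the two solutions, without pulses from its own group.

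To include those pulses, let $\beta$ be the largest difference between the actual times $t_j,\tilde t_j$ in the volley. If $\beta>0$, we may assume that $t_j-\tilde t_j=\beta$ for some $j$. Among these $j$, take the one processed first in the second solution.

Every $k$ processed before it satisfies $t_k<\tilde t_k+\beta\le t_j$, so its pulse also precedes the spike of $j$ in the first solution. Summing over these $k$, and using the positivity of the weights inside a group, gives

$$t_j\le t_j^0-\frac1N\sum_k\kappa_{jk}(t_k),\qquad \tilde t_j\ge\tilde t_j^0-\frac1N\sum_k\tilde\kappa_{jk}(\tilde t_k).$$

These weights are $O(K)$. Their difference is at most $CK\beta\le\beta/2$ plus a constant times the differences of earlier spike times. Subtracting the two inequalities therefore bounds $\beta$ by the differences already controlled. In a merger the followers fire at the last spike of the master and obey the same bound.

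The number of volleys per round is independent of $N$, so composing these bounds gives (7). The reading in round $i$ does not enter (7), because no client fires between reading and writing.

The same bounds show that the difference in the argument of $F$ equals the difference in the value read, up to $\gamma D_i^*+GE_i+GaD_{i+1}^*$. The first term covers the relative reading error $O(\mu)$ and the older stored values. Multiplication by the slope $\Lambda$ gives (8).

Now put $\lambda=\sqrt\Lambda$ and $B_i=\max(D_i,D_{i+1}/\lambda)$. Take $\gamma<1/6$, then $\lambda\ge8G^2/\gamma$, and then $a\le\gamma/(2G^2\lambda)$. We prove by induction that

$$D_i^*\le B_i,\qquad GE_i\le\gamma B_i .$$

For $i=0$ this follows from (7). If it holds for $i$, then $D^*_{i+1}\le\lambda B_i$, and (8) gives $D_{i+2}\ge\Lambda(D_i-3\gamma B_i)$. Either $B_i=D_i$ or $D_{i+1}=\lambda B_i$. In both cases

$$B_{i+1}\ge(1-3\gamma)\lambda B_i .\tag{9}$$

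Hence $D^*_{i+1}\le B_{i+1}$, and (7) gives

$$GE_{i+1}\le G^2(2B_i+a\lambda B_{i+1})\le(4G^2/\lambda+G^2a\lambda)B_{i+1}\le\gamma B_{i+1}.$$

This completes the induction. The lemma follows from (9), since $B_{2n}\le2V+1$ and the initial values differ by at most $\lambda B_0$. ∎

### E. Core size, memory and lifetime

The pieces of $F$ used in rounds $0,\dots,2n-1$ determine the $nd$ symbols of rounds $2,\dots,2n+1$. By Lemma 2, each choice of pieces corresponds to a subset of the fiber of volume at most $C_N[(1-3\gamma)^2\Lambda]^{-nd}$. At each writing, at most $(1+3\gamma)\Lambda p_s$ of the available pieces lead to the symbol $s$.

Summing over the choices of pieces, we find that every set $\mathcal B$ of symbol histories satisfies

$$\operatorname{vol}(\mathcal B)\le C_N\,\Theta^{2nN}\,\mathbb P(\mathcal B),\qquad \Theta=\frac{1+3\gamma}{(1-3\gamma)^2}.\tag{10}$$

Here $\operatorname{vol}(\mathcal B)$ is the volume of the points in the fiber whose history lies in $\mathcal B$. Under $\mathbb P$ the symbols are independent with probabilities $p_s$.

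Consider the following averages over these $2n$ rounds:

$$S=\frac1{2n}\sum_{i,s}\Big|\frac{N_s(i)}N-p_s\Big|,\qquad S_k=\frac1{2nN}\sum_{i,j}u_j(i)u_j(i+k),\quad k\ge0 .$$

In $S_k$ we keep the terms for which both rounds lie in the range. In each round the label is the symbol in all but at most 1204 classes. Therefore

$$\mathbb ES_0=p+O_*(1/L),\qquad \mathbb ES_k=p^2+O_*(1/L+k/n)\quad(k\ge1),$$

$$\mathbb ES=O_*(1/L+V/\sqrt N),$$

where the constants in $O_*$ are absolute.

McDiarmid's inequality [17] states that a function of $Q$ independent variables, which changes by at most $b$ when one variable changes, deviates from its mean by $y$ or more with probability at most $2\exp[-2y^2/(Qb^2)]$. For each of our averages, $Q\le2nN$ and $b=1/(nN)$. The probability is thus at most $2e^{-y^2nN}$.

Choose $\gamma$ so that $2\ln\Theta<y^2$. By (10), the volumes of the corresponding exceptional sets are summable in $n$. The Borel–Cantelli lemma shows that, almost everywhere in the fiber, each average eventually stays within $y$ of its expectation. This holds for all $k$ at once, since there are countably many. Fubini's theorem extends it to almost all of $U_N$.

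The autocorrelation is given by $S_k/S_0$, and the mean lifetime by $S_0/(S_0-S_1)$. Taking $y$ small and $L,N_0$ large proves (c) and (d).

Finally, for large $L$, a prescribed history of the core fixes for at least $nN$ symbols whether they are zero. Its probability is at most $\max(p,1-p)^{nN}$. We may also require $\Theta^2\max(p,1-p)<1$. Integrating (10) over the fibers then gives (e), and the theorem is proved. ∎

## IV. CONCLUSIONS

We have shown that the adaptive network (1), (2) supports itinerant chimeras that never collapse. One pair of functions $\Gamma,\Pi$ works for all sufficiently large $N$, so the renewal of the core is not a finite-size effect. Every oscillator switches between the domains forever. To any prescribed accuracy, the core has a chosen relative size, the mean lifetime in it is independent of $N$, and its composition is forgotten after one round. The information generated by the switching per round is at least proportional to $N$.

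The theorem is an existence result. The functions are discontinuous and have many pieces, $N_0$ is very large, and the set $U_N$ is small. The incoherent domain consists of many small frequency groups, which are reshuffled at common times. Whether the sinusoidal model of Ref. [5] has a permanent itinerant chimera remains open. The same is true of the construction with continuous $\Gamma$ and $\Pi$, since our proof uses both absorption and the jumps of the plasticity rule.
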